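# Leonard triples and odd graphs via Jacobi matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang and Lee constructed modules for the universal Bannai–Ito algebra from a skew group ring over $U(\mathfrak{sl}_2)$. They showed that these modules carry Leonard triples and applied this to the Terwilliger algebras of the odd graphs. Their proof rests on the classification of the finite-dimensional irreducible Bannai–Ito modules. We give a short proof of all three of their main theorems using only linear algebra and textbook representation theory. The key observation is that $X^2$ and $Z^2$ are Jacobi matrices in an eigenbasis of $Y$.

## 1. The theorem

We work over $\mathbb C$ and write $\{a,b\}=ab+ba$.

The *universal Bannai–Ito algebra* $\mathfrak{BI}$ is generated by $X,Y,Z$, with relations asserting that
$$\{X,Y\}-Z,\qquad \{Y,Z\}-X,\qquad \{Z,X\}-Y$$
are central.

A tridiagonal matrix is *irreducible* if all its subdiagonal and superdiagonal entries are nonzero. Three operators on a nonzero finite-dimensional space form a *Leonard triple* [5] if each has an eigenbasis in which the other two are irreducible tridiagonal.

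Let $E,F,H$ be the standard basis of $\mathfrak{sl}_2$, so that $[H,E]=2E$, $[H,F]=-2F$ and $[E,F]=H$. Let $\mathcal U=U(\mathfrak{sl}_2)\rtimes\langle\rho\rangle$ be the skew group ring in which
$$\rho^2=1,\qquad \rho E\rho=F,\qquad \rho H\rho=-H.$$
For $u\in\mathcal U$ put $u_1=u\otimes1$ and $u_2=1\otimes u$, and let $R=\rho_1\rho_2$. For a $\mathcal U^{\otimes2}$-module $V$ put
$$V(1)=\{v\in V:(H_1+H_2)v=v\}.$$

Let $d\ge1$, and let $\Omega$ be a set with $2d+1$ elements. The vertices of the *odd graph* $O_{d+1}$ are the $d$-subsets of $\Omega$, and two vertices are adjacent when they are disjoint. Fix a vertex $x_0$. The *Terwilliger algebra* $T$ is generated by the adjacency and dual adjacency operators, which act on the vector space with the vertices as basis by
$$Ax=\sum_{|y|=d,\ y\cap x=\emptyset}y,\qquad 
A^*x=\Big(2d-\frac{2d+1}{d+1}\big(|x_0\setminus x|+|x\setminus x_0|\big)\Big)x .$$

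**Theorem** (Huang–Lee [12, Theorems 2.1–2.3]).

**(A)** For every $\mathcal U^{\otimes2}$-module $V$, the space $V(1)$ is a $\mathfrak{BI}$-module with
$$X=(E_1+E_2)R,\qquad Y=\tfrac12(H_1-H_2),\qquad Z=(E_1-E_2)R.$$

**(B)** If $V$ is finite-dimensional and irreducible, the following are equivalent:

1. $V(1)\neq0$;
2. the $\mathfrak{BI}$-module $V(1)$ is irreducible;
3. $X,Y,Z$ act on $V(1)$ as a Leonard triple.

**(C)** There is a unique algebra homomorphism $\mathfrak{BI}\to T$ with
$$X\mapsto A,\qquad Y\mapsto\frac{d+1}{2d+1}A^*+\frac1{2(2d+1)},\qquad Z\mapsto\frac{d+1}{2d+1}\{A,A^*\}+\frac1{2d+1}A .$$
It is surjective, and $X,Y,Z$ act on every irreducible $T$-module as a Leonard triple.

## 2. Previous work and what is new

Leonard triples were obtained from hypercubes by Miklavič [13], and from hypercubes and their antipodal quotients by Brown [2]. For odd graphs with $d\ge3$, the irreducible $T$-modules were known to be thin and dual thin [4]; see also [9]. Those results concern the pair $A,A^*$ and not the third operator.

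To my knowledge, the only previous proof of the Theorem is that of Huang and Lee. The main difficulty is (B), which occupies Sections 5–8 of [12]. That proof:

- classifies the finite-dimensional irreducible $\mathcal U$-modules;
- imports Huang's classification [11] of the finite-dimensional irreducible $\mathfrak{BI}$-modules;
- derives Leonard triple criteria for the odd-dimensional and even-dimensional families;
- proves $V(1)$ irreducible and locates it in the classification by computing traces;
- handles the remaining cases by twisting with a dihedral group.

**What is new** is a proof of (B) that needs neither of these classifications. Squaring $X$ and $Z$ removes $R$ and produces two Jacobi matrices. This shows at once that $V(1)$ is irreducible and that $X$ and $Z$ have simple spectrum. The defining relations then force a Leonard triple. We never compute a trace or an eigenvalue of $X$ or $Z$, and there are no cases according to parity or sign.

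The verifications of (A) and of the formulas in (C) are streamlined versions of those in [12]. The longer route of [12] also determines the isomorphism type of $V(1)$, which is not part of the Theorem and is not treated here.

Several ingredients have precedents, although we prove each in the form we need.

- The reflections $\theta\mapsto\pm1-\theta$ in Lemma 2 are those of the Bannai–Ito ladder operators [15], [6, §5].
- The principle that simple spectra give Leonard triples is familiar for related algebras [14, Problem 36.24], [3]. For $\mathfrak{BI}$ it is obtained in [12, §7] by way of the classification.
- Brown [2, §5] uses exponentials to construct an involution like $\rho$.
- The tridiagonal form of $(E_1+E_2)(F_1+F_2)$ is the classical recurrence for Clebsch–Gordan coefficients. Its connection with Johnson graphs is studied in [1, 10].
- The action of $\mathfrak{sl}_2$ on subsets is the one used by Go [8].

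Besides linear algebra, Schur's lemma and the Jordan–Hölder theorem, we use only the following textbook fact [7, §2.15 and Theorem 3.10.2]. Every finite-dimensional irreducible $\mathfrak{sl}_2\oplus\mathfrak{sl}_2$-module is isomorphic to $L_m\otimes L_n$ for some $m,n\ge0$. Here $L_n$ has a basis $v_0,\dots,v_n$ with
$$Ev_j=jv_{j-1},\qquad Fv_j=(n-j)v_{j+1},\qquad Hv_j=(n-2j)v_j. \tag{1}$$
Vectors whose index is out of range are read as zero.

## 3. Two lemmas

An operator on an $N$-dimensional space has *simple spectrum* if it has $N$ distinct eigenvalues. A *Jacobi matrix* is a real tridiagonal matrix $M$ with $M_{j,j+1}M_{j+1,j}>0$ for all $j$. The first lemma is classical.

**Lemma 1.** *A Jacobi matrix has simple spectrum.*

*Proof.* Conjugation by a suitable positive diagonal matrix makes it real symmetric, so it is diagonalizable. The eigenvalue equations determine the coordinates of an eigenvector successively from the first one. Hence every eigenspace is one-dimensional. ∎

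**Lemma 2.** *Let $W$ be a finite-dimensional irreducible $\mathfrak{BI}$-module on which $X,Y,Z$ each have simple spectrum. Then they act on $W$ as a Leonard triple.*

*Proof.* The relations are symmetric in $X,Y,Z$. It therefore suffices to find an eigenbasis of $X$ in which $Y$ and $Z$ are irreducible tridiagonal.

Index an eigenbasis of $X$ by the set $\Theta$ of its eigenvalues. The operators $\{X,Y\}-Z$ and $\{Z,X\}-Y$ commute with $X$, so they are diagonal. Thus, for distinct $\alpha,\beta\in\Theta$,
$$Z_{\alpha\beta}=(\alpha+\beta)Y_{\alpha\beta},\qquad Y_{\alpha\beta}=(\alpha+\beta)Z_{\alpha\beta}.$$
Hence $Y_{\alpha\beta}$ and $Z_{\alpha\beta}$ are both zero or both nonzero, and in the latter case $\alpha+\beta=\pm1$.

Join distinct $\alpha,\beta\in\Theta$ by an edge when $\alpha+\beta=\pm1$. The basis vectors of a connected component span a submodule, so this graph is connected. The only possible neighbours of $\alpha$ are $1-\alpha$ and $-1-\alpha$, so the graph is a path or a cycle. If it were a cycle, the finite set $\Theta$ would be stable under both $\alpha\mapsto1-\alpha$ and $\alpha\mapsto-1-\alpha$. It would then be stable under their composite $\alpha\mapsto\alpha+2$, which is impossible.

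Order the basis as $e_1,\dots,e_N$ along the path. Then $Y$ and $Z$ are tridiagonal. Let $1\le r<N$. If the $(r+1,r)$ entry of either vanished, both would vanish, and $e_1,\dots,e_r$ would span a proper submodule. If the $(r,r+1)$ entry of either vanished, then $e_{r+1},\dots,e_N$ would span one. So both matrices are irreducible tridiagonal. ∎

## 4. Proof of the Theorem

### Part (A)

The operator $R$ negates the eigenvalues of $H_1+H_2$, each $E_i$ raises them by $2$, and each $H_i$ preserves them. Hence $X,Y,Z$ preserve $V(1)$.

Since $RY=-YR$, we have
$$\{Y,(E_1\pm E_2)R\}=[Y,E_1\pm E_2]R=(E_1\mp E_2)R .$$
That is, $\{X,Y\}=Z$ and $\{Y,Z\}=X$.

The Casimir element $\Lambda=EF+FE+\frac12H^2$ commutes with $E,F,H$ and $\rho$, and it satisfies $2EF=\Lambda+H-\frac12H^2$. Since $(E_iR)^2=E_iF_i$,
$$\{Z,X\}=2E_1F_1-2E_2F_2=\Lambda_1-\Lambda_2+Y(2-H_1-H_2).$$
So $\{Z,X\}-Y$ acts on $V(1)$ as $\Lambda_1-\Lambda_2$, which commutes with $X,Y,Z$. ∎

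### Part (B)

Conditions 2 and 3 each imply condition 1 by definition. Assume $V(1)\ne0$.

**Step 1: $V$ is irreducible over $\mathfrak{sl}_2\oplus\mathfrak{sl}_2$.** Put $a=\frac{\pi\sqrt{-1}}2(E+F)$. As a $2\times2$ matrix, $e^a=\sqrt{-1}\,(E+F)$, and conjugation by this matrix exchanges $E,F$ and negates $H$. The identity $e^aue^{-a}=e^{\operatorname{ad}a}(u)$, for $u\in\mathfrak{sl}_2$, holds in every finite-dimensional representation. Therefore, on $V$, the operators $e^{a_i}$ and $\rho_i$ conjugate each element of $\mathfrak{sl}_2\oplus\mathfrak{sl}_2$ in the same way.

Both operators commute with $\rho_1$ and $\rho_2$, because $\rho$ commutes with $a$. By Schur's lemma, $e^{-a_i}\rho_i$ is a scalar on $V$. So $\rho_i$ acts as a polynomial in $a_i$, and every $\mathfrak{sl}_2\oplus\mathfrak{sl}_2$-submodule of $V$ is a $\mathcal U^{\otimes2}$-submodule. We may thus identify $V$ with $L_m\otimes L_n$ as an $\mathfrak{sl}_2\oplus\mathfrak{sl}_2$-module.

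**Step 2: $X^2$ and $Z^2$ are Jacobi matrices.** By (1), the space $V(1)$ has the basis
$$w_j=v_j\otimes v_k,\qquad 0\le j\le m,\quad 0\le k\le n,\quad j+k=\tfrac12(m+n-1).$$
Here $k$ is determined by $j$, and $j$ runs over an interval of integers. Since $Y=H_1-\frac12$ on $V(1)$,
$$Yw_j=\big(m-2j-\tfrac12\big)w_j,$$
so $Y$ has simple spectrum. From $RE_iR=F_i$ we get
$$X^2=(E_1+E_2)(F_1+F_2)=D+J,\qquad Z^2=(E_1-E_2)(F_1-F_2)=D-J,$$
where $D=E_1F_1+E_2F_2$ and $J=E_1F_2+F_1E_2$. By (1), $D$ is diagonal with real entries in the basis $(w_j)$, and
$$Jw_j=j(n-k)\,w_{j-1}+(m-j)k\,w_{j+1}.$$
Each of these two coefficients is positive whenever the corresponding vector $w_{j\pm1}$ belongs to the basis. Hence $X^2$ and $Z^2$ are Jacobi matrices.

**Step 3: conclusion.** A nonzero $\mathfrak{BI}$-submodule of $V(1)$ is $Y$-invariant, so it is spanned by some of the $w_j$. It is also $X^2$-invariant, so with each $w_j$ it contains $w_{j\pm1}$. It is therefore all of $V(1)$, which proves condition 2.

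By Lemma 1, $X^2$ and $Z^2$ have simple spectrum, and hence so do $X$ and $Z$. Lemma 2 now gives condition 3. ∎

### Part (C)

Let $V=\bigotimes_{\omega\in\Omega}L_1$. Identify a subset $x\subseteq\Omega$ with the basis tensor that has $v_1$ in the positions of $x$ and $v_0$ elsewhere. Each factor $L_1$ is a $\mathcal U$-module in which $\rho$ exchanges $v_0$ and $v_1$.

Put $\Omega_1=\Omega\setminus x_0$ and $\Omega_2=x_0$. Let $E_i,F_i,H_i$ be the sums of the actions of $E,F,H$ on the factors in $\Omega_i$. Let $\rho_i$ be the product of the actions of $\rho$ on those factors. This makes $V$ a $\mathcal U^{\otimes2}$-module, with
$$(E_1+E_2)x=\sum_{\omega\in x}\big(x\setminus\{\omega\}\big),\qquad H_ix=\big(|\Omega_i|-2|x\cap\Omega_i|\big)x,\qquad Rx=\Omega\setminus x .$$

Thus $V(1)$ has the $d$-subsets of $\Omega$ as a basis. For a $d$-subset $x$, the vector $Xx$ is the sum of the $d$-subsets of $\Omega\setminus x$, so $X=A$. With $s=|x\setminus x_0|=|x_0\setminus x|$ we have
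$$Yx=\big(H_1-\tfrac12\big)x=\big(d+\tfrac12-2s\big)x=\Big(\frac{d+1}{2d+1}A^*+\frac1{2(2d+1)}\Big)x .$$
The formula for $Z$ follows from $Z=\{X,Y\}$. By (A) the stated homomorphism exists. It is unique because $X,Y,Z$ generate $\mathfrak{BI}$, and it is surjective because its image contains $A$ and $A^*$.

Give $V$ the Hermitian inner product for which the subsets are orthonormal. Then $E_i$ and $F_i$ are adjoint to each other, while $H_i$ and $\rho_i$ are self-adjoint. Orthogonal complements of submodules are therefore submodules. Hence $V=\bigoplus_tV_t$ with each $V_t$ an irreducible $\mathcal U^{\otimes2}$-module, and
$$V(1)=\bigoplus_tV_t(1).$$
By (B) and surjectivity, each nonzero $V_t(1)$ is an irreducible $T$-module on which $X,Y,Z$ act as a Leonard triple.

Finally, every irreducible $T$-module is a quotient of the left module $T$. This is a submodule of $\operatorname{End}_{\mathbb C}V(1)$, which as a left $T$-module is a direct sum of copies of $V(1)$. By the Jordan–Hölder theorem, every irreducible $T$-module is isomorphic to some $V_t(1)$. ∎
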